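# Limit Theorems for Point Processes at the End of Topological Crackle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Čech complexes over a light-tailed point cloud in $\mathbb R^d$ when the balls are large compared with the scale on which the density decays. In this regime the point process limits of Owada and Adler are zero. We obtain non-degenerate Poisson limits, both for tuples under geometric constraints and for the points that carry the last homology. In every degree these give the limit law of the Betti number and a Gumbel law for the radius at which homology disappears for good. They also give a necessary and sufficient condition for contractibility, and they settle a question of Owada and Adler.

## 1. Introduction

This paper treats a question from topological data analysis whose answer belongs to extreme value theory. How large must the balls around a noisy sample be before the noise stops producing homology?

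**Definition 1.1.** For a finite $\mathcal X\subset\mathbb R^d$, the Čech complex $\check C(\mathcal X,r)$ consists of the subsets of $\mathcal X$ whose closed balls of radius $r/2$ have a common point.

This complex is homotopy equivalent to the union of the balls. We write $\tilde\beta_k$ for reduced Betti numbers over a fixed field. Thus $\tilde\beta_0+1$ counts components and, for $1\le k\le d-1$, $\tilde\beta_k$ counts $k$-dimensional holes.

Outliers from a density with unbounded support create spurious homology, called *crackle* in [1]. Owada and Adler [11] described it through point processes of tuples satisfying a geometric constraint. For densities $L(|x|)e^{-\psi(|x|)}$, their main result [11, Theorem 4.1] compares the radius $r_n$ with the value $a_n$ of $1/\psi'$ at the edge of the cloud. If $r_n/a_n$ has a finite limit, the limit process is Poisson. If $r_n/a_n\to\infty$, it is zero. For regularly varying $\psi$ they also obtained contractibility when $r_n/(a_n\log\log n)\to\infty$, and they asked whether $r_n/a_n\to\infty$ suffices [11, Theorem 4.5 and Remark 4.6].

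We determine what happens throughout the regime $r_n/a_n\to\infty$. Crackle persists in every degree until $r_n\approx(d-1)a_n\log\log n$, the degrees die out at thresholds separated by lower order terms, and loops are the last to go. For example, let $T_n$ be the radius beyond which the complex over a standard Gaussian cloud stays contractible. Then
$$\mathbb P\Big\{\sqrt{2\log n}\;T_n-(d-1)\log(2\log n)\le y\Big\}\to\exp\Big\{-\frac{2\pi}{\Gamma(d/2)^2}\,e^{-y}\Big\}.\tag{1.1}$$

The closest earlier results concern degree zero. Penrose [14] proved a Gumbel law for the connectivity radius of a Gaussian sample, and related results for other densities are in [7, 8, 9]. In particular, disconnection below the threshold is not new: it is in [14] for Gaussian samples, and de Kergorlay [7] gives a condition for it under superexponential decay. Later work on crackle, such as [6, 12, 13], treats variable radii, or persistence diagrams and laws of large numbers outside a large ball. To our knowledge, no sharp threshold was known in positive degree, even for Gaussian samples.

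For uniform samples on a torus, the corresponding problem was solved by Bobrowski [4]. We borrow from [4] the distinction between vanishing at one radius and vanishing at all larger radii, and the pairing of a critical face with its nearest facet. Morse theory was brought to random geometric complexes in [5, 10]. The mechanism here differs from that on the torus: the last cycles come from one or two outliers touching the bulk of the cloud.

Section 2 states the point process limits, Section 3 applies them, and the Appendix contains the longer proofs. As in [11], samples are Poisson and densities are spherically symmetric. We abbreviate "with probability tending to one" to w.h.p., and $C$ denotes a constant that may change from line to line. A short guide to notation follows.

| Symbol | Meaning | Place defined |
|---|---|---|
| $m$ | $(d-1)/2$ | Section 2.1 |
| $a_n,\Lambda,\ell,\rho_n$ | scaling sequences | Section 2.1 |
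| $H(x)$ | height of $x$ | Section 2.1 |
| $p_k,\tilde p_k,\gamma_n(p)$ | exponents and rates | Section 2.3 |
| $b,t_i,\mathcal E$ | coordinates of a critical face | Section 4.1 |

## 2. Point Process Convergence

### 2.1. Point clouds and scaling

Let $d\ge2$ and $m=(d-1)/2$. Let $\mathcal P_n$ be a Poisson process with intensity $ng(|x|)$, where $g=Le^{-\psi}$ is positive and continuous and $g(|x|)$ is a probability density. We assume that $\psi(z)\to\infty$, that $\psi$ is $C^2$ with $\psi'>0$ for large $z$, and that $a=1/\psi'$ satisfies $a'(z)\to0$. Except in Theorem 3.4, we also assume that for every $K$, as $z\to\infty$,
$$e^{t}\,g(z+ta(z))/g(z)\to1\quad\text{uniformly in }|t|\le K\log(z/a(z)).\tag{2.1}$$
This is stronger than the flatness condition of [11], which gives it for bounded $t$. It holds for $\psi(z)=z^v$ with any $v>0$ and any regularly varying $L$.

Choose $R_n\to\infty$ with $na(R_n)^dg(R_n)\to1$, and set
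$$a_n=a(R_n),\qquad\Lambda=R_n/a_n,\qquad\ell=m\log\Lambda,\qquad\rho_n=r_n/(2a_n).$$
We work with $\mathcal P=\mathcal P_n/a_n$ and write $\mathcal C_\rho(\mathcal X)=\check C(\mathcal X,2\rho)$, so that $\check C(\mathcal P_n,r_n)\cong\mathcal C_{\rho_n}(\mathcal P)$. The *height* of a point is $H(x)=|x|-\Lambda-m\log(2\pi\ell)$. By (2.1), the intensity of $\mathcal P$ satisfies
$$\lambda(x)=(1+o(1))(2\pi\ell)^{-m}e^{-H(x)}\quad\text{uniformly in }|H(x)|\le K\ell.\tag{2.2}$$

### 2.2. Tuples under geometric constraints

Let $k\ge2$, and let $h:(\mathbb R^d)^k\to\{0,1\}$ be symmetric, shift invariant, and zero on tuples of large diameter. Assume that, for almost every $\theta\in S^{d-1}$, $h(0,\cdot)$ is continuous at almost every point of $(\theta^\perp)^{k-1}$. The graph and Betti number indicators of [11] qualify.

Define $u_n$ by $e^{ku_n}=\Lambda^{d-1}(2\rho_n)^{(d-1)(k-1)}$. To each tuple in $\mathcal P$ with $|x_1|>\dots>|x_k|$ and $h(x_1/2\rho_n,\dots,x_k/2\rho_n)=1$, attach the mark $(\theta,t_1,\dots,t_k)$, where $\theta=x_1/|x_1|$ and $t_i=|x_i|-\Lambda-u_n$.

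**Theorem 2.1.** *Suppose $\rho_n\to\infty$ and $\rho_n=O(\ell)$. The marks converge weakly, on $S^{d-1}\times(-\infty,\infty]^k$, to a Poisson random measure with intensity*
$$\mathbf 1\{t_1>\dots>t_k\}\,e^{-\sum t_i}\int_{(\theta^\perp)^{k-1}}h(0,\mathbf y)\,d\mathbf y\ \ d\theta\,dt.$$
*Suppose also that $(4\pi\rho_n)^me^{2\rho_n-u_n}\to c_*\in[0,\infty]$. Then the marks of the tuples with no other point of $\mathcal P$ within distance $2\rho_n$ converge in the same way, with the intensity multiplied by $\exp\{-c_*\sum e^{-t_i}\}$.*

The limit is non-zero whenever the constraint can be met on a set of positive measure in a hyperplane. The outermost tuples cease to be isolated near $\rho_n=\ell/k$. Crackle lasts until $\rho_n\approx\ell$, so its end requires a different point process.

### 2.3. Peaks and their links

Call $x\in\mathcal P$ a *peak* if $H(x)\ge\ell/2$ and $x$ is the highest point of $\mathcal P\cap B(x,3\ell)$. Let $\mathrm{Lk}_\rho(x)$ be its link in $\mathcal C_\rho(\mathcal P)$, that is, the complex of simplices $\sigma\not\ni x$ for which $\sigma\cup\{x\}$ is a simplex. For $0\le k\le d-1$, put $Y_k(x,\rho)=\tilde\beta_{k-1}(\mathrm{Lk}_\rho(x))$, with $\tilde\beta_{-1}(\emptyset)=1$. Summing over peaks, define
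$$N_n^{(k)}=\sum_x\mathbf 1\{Y_k(x,\rho_n)>0\}\,\epsilon_{(x/|x|,\,Y_k(x,\rho_n))},$$
$$\widetilde N_n^{(k)}=\sum_x\mathbf 1\{Y_k(x,\rho)>0\text{ for some }\rho\in[\rho_n,3\ell/2]\}\,\epsilon_{x/|x|}.$$
Their sizes are governed by the exponents
$$p_0=\tilde p_0=\infty,\qquad p_1=1,\qquad p_k=k+1\ \ (k\ge2),\qquad\tilde p_k=k-1\ \ (k\ge1),$$
through the rates
$$\gamma_n(p)=\Lambda^{d-1}e^{-2\rho_n}\times\begin{cases}\rho_n^{-p}\int_0^{\pi/2}\sin^{d-2-2p}\phi\,d\phi,&p<m,\\ \frac12\rho_n^{-m}\log\rho_n,&p=m,\\ |S^{d-1}|\,(4\pi\rho_n)^{-m},&p>m.\end{cases}$$

Two families of constants appear in the limits. For the first, let $\zeta_1,\dots,\zeta_k$ be independent standard Gaussian points in $\mathbb R^{d-2}$. Let $V$ be the Gram determinant of $(\zeta_i-\zeta_1)_{i\ge2}$ and $\iota$ the inradius of the simplex they span, with $V=\iota=1$ if $k=1$. Set
$$A_k=\frac{2^{d-k}k(k+1)}{(d-1-k)!},\qquad B_k=\frac{2^{d-k-1}(k+1)}{(d-2)!}\,\mathbb E[V\iota^2].$$
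For the second, let $\Xi$ be a Poisson process on $\mathbb R\times\mathbb R^{d-1}$ with intensity $\pi^{-m}e^{t-|z|^2}$, and set
$$W_\tau=\bigcup_{(t,z)\in\Xi,\ t\le\tau}B(z,\sqrt{\tau-t}),\qquad S_k=\sup\{\tau:\tilde\beta_{k-1}(W_\tau)>0\}.$$

Define a measure $\nu_k$ on $\{1,2,\dots\}$ and a number $\tilde\nu_k$ as follows.

- If $p_k\le m$, then $\nu_k=B_k\epsilon_1$. Otherwise $\nu_k\{i\}=\int e^\tau\,\mathbb P\{\tilde\beta_{k-1}(W_\tau)=i\}\,d\tau$.
- If $\tilde p_k\le m$, then $\tilde\nu_k=A_k$. Otherwise $\tilde\nu_k=\mathbb Ee^{S_k}$.

In particular $\nu_0=\epsilon_1$ and $\tilde\nu_0=1$. Let $\mathsf U$ be the uniform law on $S^{d-1}$, and let $\Sigma$ denote suspension. Our main result is the following.

**Theorem 2.2.** *Each $\nu_k$ and $\tilde\nu_k$ is finite and non-zero.*

*(i) W.h.p., $\mathcal C_\rho(\mathcal P)\simeq\bigvee_{x\text{ peak}}\Sigma\,\mathrm{Lk}_\rho(x)$ for all $\rho\in[\ell-\sqrt\ell,\,3\ell/2]$, and $\mathcal C_\rho(\mathcal P)$ is contractible for all $\rho\ge3\ell/2$.*

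*Now let $|\rho_n-\ell|\le\sqrt\ell/2$ and $\gamma\in[0,\infty)$.*

*(ii) If $\gamma_n(p_k)\to\gamma$, then $N_n^{(k)}$ converges weakly, as a finite measure, to a Poisson random measure with intensity $\gamma\,\mathsf U\times\nu_k$.*

*(iii) If $\gamma_n(\tilde p_k)\to\gamma$, then $\widetilde N_n^{(k)}$ converges weakly to a Poisson random measure with intensity $\gamma\tilde\nu_k\mathsf U$.*

The proof shows what separates the cases. When the exponent is at most $m$, the last cycles are created by two outliers whose balls barely touch. When it exceeds $m$, they are created by a single outlier, and $W_\tau$ describes the set along which its ball meets the rest of the cloud.

## 3. Applications

### 3.1. Limit Theorems for Betti Numbers

**Theorem 3.1.** *Let $0\le k\le d-1$, $\rho_n\to\infty$ and $\gamma_n(p_k)\to\gamma\in[0,\infty]$. If $\gamma<\infty$, then*
$$\tilde\beta_k(\check C(\mathcal P_n,r_n))\Rightarrow\sum_{i\ge1}iZ_i,\qquad Z_i\sim\mathrm{Poi}(\gamma\nu_k\{i\})\text{ independent}.$$
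*In particular, the limit is $\mathrm{Poi}(\gamma B_k)$ when $p_k\le m$. If $\gamma=\infty$, the Betti number tends to infinity in probability.*

*Proof.* If $\gamma<\infty$, then $\rho_n\ge\ell-O(\log\ell)$. Along indices with $\rho_n\le\ell+\sqrt\ell/2$, Theorem 2.2(i) identifies the Betti number with the sum of the marks of $N_n^{(k)}$, and (ii) applies. Along the remaining indices $\gamma=0$, and we apply (iii) at the radius $\ell+\sqrt\ell/2$. The case $\gamma=\infty$ is treated in Section 4.4. ∎

### 3.2. Limit Theorems for Vanishing Radii

Let $T_{k,n}$ be the supremum of the $r$ for which $\tilde\beta_k(\check C(\mathcal P_n,r))>0$. Let $T_n$ be the supremum of the $r$ for which $\check C(\mathcal P_n,r)$ is not contractible.

**Theorem 3.2.** *For $0\le k\le d-1$ and $y\in\mathbb R$,*
$$\mathbb P\Big\{\frac{T_{k,n}}{a_n}-(d-1)\log\Lambda+(\tilde p_k\wedge m)\log\ell-\mathbf 1\{\tilde p_k=m\}\log\log\ell\le y\Big\}\to e^{-C_ke^{-y}},$$
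*where*
$$C_k=\begin{cases}A_k\int_0^{\pi/2}\sin^{d-2k}\phi\,d\phi,&1\le k\le d/2,\\ A_k/2,&k=(d+1)/2,\\ |S^{d-1}|(4\pi)^{-m}\,\mathbb Ee^{S_k},&\text{otherwise.}\end{cases}$$
*Moreover, $T_n=T_{1,n}$ w.h.p., and $C_1=2\pi/\Gamma(d/2)^2$.*

*Proof.* Write the event as $\{T_{k,n}\le r_n\}$. For this $r_n$ we have $\tilde\nu_k\gamma_n(\tilde p_k)\to C_ke^{-y}$. By Theorem 2.2(i), the event agrees w.h.p. with $\{\widetilde N_n^{(k)}=0\}$, so (iii) gives the limit.

The last change of homotopy type attaches one cell and produces a contractible space, so it kills a homology class. Hence $T_n=\max_kT_{k,n}$. Only $k=1$ has $\tilde p_k=0$, so it attains the maximum w.h.p. The value of $C_1$ follows from the duplication formula. ∎

For the standard Gaussian density, $a_n=1/R_n$ and $\Lambda=R_n^2=2\log n+O(\log\log n)$. This gives (1.1), while $k=0$ recovers Penrose's Gumbel law [14] for Poisson samples.

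### 3.3. Contractibility

**Theorem 3.3.** *Let $\rho_n\to\infty$. Then $\check C(\mathcal P_n,r_n)$ is contractible w.h.p. if and only if $\gamma_n(1)\to0$. If $d\ge3$ and $\gamma_n(1)\to\gamma<\infty$, then w.h.p. it is homotopy equivalent to a wedge of circles, whose number converges in law to $\mathrm{Poi}(2^{d-1}\gamma/(d-2)!)$.*

The proof is in Section 4.4. The leading term of the threshold does not need (2.1), and holds under the hypotheses on the density in [11, Theorem 4.5].

**Theorem 3.4.** *In place of (2.1), assume that $L$ is constant, $\psi$ is regularly varying with index $v>1$, and $a$ is eventually non-increasing. Then $T_{0,n}$ and $T_n$, divided by $a(\psi^\leftarrow(\log n))\log\log n$, both tend to $d-1$ in probability.*

*Proof.* By the monotone density theorem, $z/a(z)\sim v\psi(z)$. Hence $\psi(R_n)\sim\log n$, $a_n\sim a(\psi^\leftarrow(\log n))$ and $2\ell\sim(d-1)\log\log n$. Regular variation of $a$ gives $\lambda(x)=e^{-H(x)+o(\ell)}$ for $|H(x)|\le K\ell$. This suffices for the proof of Lemma 4.3 with $\delta=\varepsilon\ell$, for any small $\varepsilon>0$. So w.h.p. the complex is contractible for all $\rho>\ell+(d+4)\varepsilon\ell$.

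Conversely, w.h.p. some point has height at least $(2-\varepsilon)\ell$. By property (b) before Lemma 4.3, all other points within distance $12\ell$ of it have height at most $2\varepsilon\ell$. It is therefore isolated whenever $2\rho<(2-3\varepsilon)\ell$. ∎

Thus the limit $\infty$ that [11] requires of $r_n/(a_n\log\log n)$ for contractibility can be replaced by any number above $d-1$, and by none below it. The conclusion of [11, Theorem 4.5] forces $\check C(\mathcal P_n,2r_n)$ to be connected, so the question in [11, Remark 4.6] has a negative answer.

## 4. Appendix

### 4.1. Preliminaries

Expected numbers of tuples are computed by the multivariate Mecke formula. For $|H(c)|,|y|=O(\ell)$ we have $H(c+y)=H(c)+\langle y,c/|c|\rangle+o(1)$. Slicing a ball horizontally then gives, for $\rho\to\infty$ with $\rho=O(\ell)$,
$$\lambda(B(c,\rho))\sim\lambda(c)(2\pi\rho)^me^\rho\sim(\rho/\ell)^me^{\rho-H(c)}.\tag{4.1}$$
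Passing from $z$ to $z+a(z)$ multiplies both $g(z)$ and $z^{d-1}a(z)g(z)$ by $e^{-1}+o(1)$. Iterating shows that $g(y)\ge g(z)/2$ for $y\le z$ and $z$ large, and that $\int_z^\infty y^{d-1}g(y)\,dy\le Cz^{d-1}a(z)g(z)$. In particular, w.h.p. no point has height above $3\ell$, and we discard such points from all counts.

**Lemma 4.1.** *Let $\eta_n$ be a point process on $\mathbb R^d$ whose restriction to any set is determined by the points of $\mathcal P$ within distance $D_n\to\infty$ of that set. Suppose that $\mathbb E\eta_n(\mathbb R^d)\to M<\infty$, that $\sup_x\mathbb E\eta_n(B(x,3D_n))\to0$, and that the expected number of pairs of atoms at distance at most $3D_n$ tends to zero. Then $\eta_n(\mathbb R^d)\Rightarrow\mathrm{Poi}(M)$.*

*Proof.* Let $I_i$ indicate that the $i$th unit lattice cube contains an atom. Write $i\sim j$ if the cubes are within distance $2D_n$. By [2, Theorem 1], the total variation distance from $\sum I_i$ to a Poisson law of the same mean is at most
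$$2\sum_{i\sim j}\mathbb EI_i\,\mathbb EI_j+2\sum_{i\sim j,\,i\ne j}\mathbb EI_iI_j.$$
The hypotheses make this, and also $\mathbb E[\eta_n(\mathbb R^d)-\sum I_i]$, tend to zero. ∎

By Kallenberg's criterion [15, Proposition 3.22], Lemma 4.1 applied to the atoms with marks in a test set reduces weak convergence to convergence of mean measures. The second hypothesis will follow from rotation invariance unless we say otherwise.

A *critical $j$-face* of $\mathcal X$, $1\le j\le d$, is a set of $j+1$ points such that the centre $c$ of their smallest circumsphere lies in their open simplex, and the ball $B(c,\rho)$ it bounds contains no other point of $\mathcal X$. Almost surely the radii $\rho$ are distinct. We use the following fact [3, 5]: up to homotopy, $\mathcal C_{\rho'}(\mathcal X)$ is obtained from $\mathcal C_\rho(\mathcal X)$ by attaching one $j$-cell for each critical $j$-face with radius in $(\rho,\rho']$. For large $\rho'$ the complex is a full simplex.

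For a critical face with vertices $x_i=c+\rho\theta_i$, put
$$e=c/|c|,\qquad b=H(c)-\rho,\qquad t_i=\rho(1+\langle\theta_i,e\rangle),\qquad\mathcal E=\sum_it_i-2\rho.$$
Then $H(x_i)\ge b+t_i$ and $|\theta_i+e|^2=2t_i/\rho$. Label the vertices so that $t_0\ge t_1\ge t_i$ for $i\ge2$. We call $x_0$ the *top* and write $s=t_1$. There are unique weights $w_1,\dots,w_j>0$ with sum one such that $\theta_0=-\mu/|\mu|$, where $\mu=\sum_{i\ge1}w_i\theta_i$.

**Lemma 4.2.** *We have $\mathcal E\ge\sum_{i\ge2}t_i$ and $\mathcal E\ge(1-w_1)s$. The same holds with $e$ replaced by any unit vector.*

*Proof.* Since $c$ lies in the simplex, $\langle\theta_0,e\rangle\ge0$. Since $|\mu|\le1$,
$$t_0-\rho\ge-\rho\langle\mu,e\rangle=\rho-\sum_{i\ge1}w_it_i.$$
Thus $\mathcal E\ge\sum_{i\ge1}(1-w_i)t_i$. Both bounds follow, the first because $\sum_{i\ge1} w_it_i\le s$. ∎

Let $\delta=\sqrt\ell$, and let $\Omega_n$ be the event that:

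(a) every unit lattice cube contained in $\{H\le-\delta/2\}$ meets $\mathcal P$;

(b) no set of at most $d+2$ points of $\mathcal P$, with positive heights and diameter at most $12\ell$, has total height above $2\ell+\delta$.

Call a face *admissible* if $|b|$, $|\rho-\ell|$ and $\mathcal E$ are all at most $(d+4)\delta$.

**Lemma 4.3.** *The expected number of sets violating (b) tends to zero, and $\mathbb P(\Omega_n)\to1$. On $\Omega_n$, let $\mathcal X\subset\mathcal P$ contain all points of negative height. Then every critical face of $\mathcal X$ with $\rho\ge\ell-\delta$ is admissible, and its top is a peak.*

*Proof.* There are $e^{O(\ell)}$ cubes in (a), each of mass at least $C^{-1}\ell^{-m}e^{\delta/2}$. In (b), the first point ranges over a volume $O(\ell e^{2\ell})$, each other point over a volume $O(\ell^d)$, and the product of the intensities is at most $e^{-2\ell-\delta}$. This proves the first two claims.

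By (a), an empty ball of radius $\rho\ge\ell-\delta$ has $b\ge-\delta$. By (b), $H(c)\le H(x_0)\le2\ell+\delta$, so the face has diameter below $5\ell$. Applying (b) to its vertices of positive height gives
$$(j+1)b+2\rho+\mathcal E\le2\ell+\delta.$$
Since $\mathcal E\ge0$, the face is admissible. Also $H(x_0)\ge H(c)\ge\ell/2$, and the vertices of positive height have total height at least $2\ell-C\delta$. A point higher than $x_0$ within distance $3\ell$ would therefore violate (b). ∎

### 4.2. Proof of Theorem 2.1

Fix a test set on which all $t_i\ge-M$. Parametrize $x_i$, $i\ge2$, as the point of norm $\Lambda+u_n+t_i$ in the direction of $\Lambda\theta+2\rho_ny_i$, with $y_i\in\theta^\perp$. The constraint confines $\mathbf y$ to a bounded set. The Jacobian is $(1+o(1))e^{ku_n}$, and $\prod\lambda(x_i)\sim e^{-ku_n-\sum t_i}$. For fixed $t$ and $\mathbf y$ we have $(x_i-x_1)/2\rho_n\to y_i$. Dominated convergence gives the first mean measure.

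By (4.1), $\lambda(B(x_i,2\rho_n))\to c_*e^{-t_i}$. For almost every $\mathbf y$, the intersection of two of these balls lies in a ball centred at height $H(x_1)+O(1)$ with radius at most $(1-\varepsilon)2\rho_n$, for some $\varepsilon>0$. Its mass is therefore relatively negligible, which gives the second mean measure.

Two distinct tuples within distance $O(\rho_n)$ involve $k+l$ points, with $1\le l\le k$. The expected number of such sets is $O((\rho_n^{d-1}e^{-u_n})^l)$, and $\rho_n^{d-1}e^{-u_n}\asymp(\rho_n/\Lambda)^{(d-1)/k}\to0$. Lemma 4.1 with $D_n=C\rho_n$ completes the proof. ∎

### 4.3. Proof of Theorem 2.2

The proof has five parts. Part 1 proves (i). Part 2 treats cycles created by one outlier, Parts 3 and 4 treat those created by two, and Part 5 combines the estimates.

#### Part 1: The wedge decomposition

Work on $\Omega_n$, and let $\mathcal S$ be the set of points that are not peaks. By Lemma 4.3, $\mathcal C_\rho(\mathcal S)$ is contractible for $\rho\ge\ell-\sqrt\ell$, and $\mathcal C_\rho(\mathcal P)$ is contractible for $\rho\ge3\ell/2$. For $\rho\le3\ell/2$ no two peaks are adjacent, so $\mathcal C_\rho(\mathcal P)$ is obtained from $\mathcal C_\rho(\mathcal S)$ by coning off their links. Collapsing $\mathcal C_\rho(\mathcal S)$ proves (i).

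In the same range of $\rho$, each peak $x$ satisfies
$$K_\rho(x):=\mathcal C_\rho(\mathcal S\cup\{x\})\simeq\Sigma\,\mathrm{Lk}_\rho(x),\qquad\tilde\beta_k(K_\rho(x))=Y_k(x,\rho).\tag{4.2}$$
By Lemma 4.3, the critical faces of $\mathcal S\cup\{x\}$ with radius at least $\ell-\sqrt\ell$ are exactly those of $\mathcal P$ with top $x$.

#### Part 2: One outlier

In this part we assume only that $\rho_n\to\infty$ and $\rho_n\le2\ell$. Put
$$\tau(x)=2\rho_n-H(x)+m\log(2\rho_n/\ell).$$
By (2.2) and (4.1), uniformly for $\tau=O(\ell)$, the values $\tau(x)$, $x\in\mathcal P$, have intensity $(1+o(1))\gamma_n(\infty)e^\tau$, and $\lambda(B(x,2\rho_n))\sim e^{\tau(x)}$.

**Lemma 4.4.** *Fix $\tau_0$ and $M$, and add to $\mathcal P$ a point $x$ with $\tau(x)=\tau_0$. There is a coupling with $\Xi$ under which the following holds w.h.p. The complexes $\mathrm{Lk}_\rho(x)$, $\rho\in[\rho_n,\rho_n+M]$, run through the same sequence as the nerves of the balls forming $W_\tau$, $\tau\in[\tau_0,\tau_0+2M]$. Their vertices lie within $o(\rho_n)$ of $x-2\rho_nx/|x|$.*

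*Proof.* Give $y\in B(x,2\rho_n+2M)$ the coordinates $(t,z)$, where $t=\tau_0+|y-x|-2\rho_n$ and $2\sqrt{\rho_n}\,z$ is the component of $y-x$ orthogonal to $x$. On the lower half of the ball, for fixed $(t,z)$,
$$H(y)=H(x)-|y-x|+|z|^2+o(1),\qquad dy\sim(4\rho_n)^m\,dt\,dz.$$
So the intensity converges pointwise to that of $\Xi$ on $\{t\le\tau_0+2M\}$. The total masses converge by (4.1). By Scheffé's lemma, the two finite configurations can be made equal w.h.p.

The intersection of the balls $B(y,\rho)$ around any set of these points is convex and contains a point outside $B(x,\rho)$. Such a set therefore spans a simplex of the link exactly when the caps $B(y,\rho)\cap\partial B(x,\rho)$ intersect. A cap has angular radius $\arccos(|y-x|/2\rho)$. After magnifying angles by $\sqrt{\rho_n}$, it converges to $B(z,\sqrt{\tau-t})$, where $\tau=\tau_0+2(\rho-\rho_n)$.

Consequently, the entry time of a simplex $I$ converges to $\min_z\max_{i\in I}(t_i+|z-z_i|^2)$. Call the indices attaining the maximum at the unique minimizer the support of $I$. Almost surely, simplices with different supports have different entry times, and none enters at $\tau_0$ or $\tau_0+2M$. At its entry time, the minimizer is interior to the balls of $I$ that are not in the support. Hence $I$ enters together with its support for all large $n$ as well. So both the order of entry and the ties are preserved. ∎

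With positive probability, $W_\tau$ consists of $k+1$ balls near the vertices of a regular $k$-simplex, with the boundary of that simplex as nerve. For $k=0$, it is empty with positive probability. Thus the constants defined through $W_\tau$ are non-zero.

#### Part 3: Counting critical faces

From now on $|\rho_n-\ell|\le\sqrt\ell/2$. In Parts 3 and 4, $1\le k\le d-1$, and we consider admissible critical $(k+1)$-faces $\sigma$ with $\rho>\rho_n$. Set
$$\Theta_n=\ell^{-m}e^{2\ell-2\rho_n},\qquad\chi=2(\rho-\rho_n),\qquad\kappa=s(2-s/\rho),\qquad k^*=k\wedge2.$$
Since $s\le\rho+\mathcal E/2$, we have $\kappa\asymp s$. For $p\le m$, the substitution $s=\rho(1-\cos\phi)$ gives
$$\Theta_n\int_1^\rho\kappa^{m-p-1}\,ds\sim\gamma_n(p).\tag{4.3}$$

Let $D$ be the distance from $c$ to the boundary of $\sigma$, and let $\sigma^-$ be the nearest facet. The foot of the perpendicular from $c$ lies in $\sigma^-$. So $\sigma^-$ enters the complex at radius $\rho^-=\sqrt{\rho^2-D^2}$, and no facet enters later.

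By Lemma 4.2, $1-w_1\le1\wedge(\mathcal E/s)$, and hence
$$1-|\mu|\le|\theta_1-\mu|\le(1-w_1)\sqrt{8s/\rho}\le\sqrt{8\mathcal E/\rho}\to0.\tag{4.4}$$
Also $D\le w_2|x_2-x_1|$, and $D\le w_2|x_2-x_3|$ if $k\ge2$. Therefore
$$D^2/\rho\le C\mathcal E^{k^*+1}s^{-k^*}.\tag{4.5}$$

If $s$ is large and $\mathcal E\le s^{1/20}$, then $\sigma^-$ contains both $x_0$ and $x_1$. Indeed, a facet omitting one of them lies within $\sqrt{2\rho\mathcal E}$ of the chord from the other to $c-\rho e$. Each of these two chords is at distance at least $\sqrt{\rho(2\rho-t_0)/2}\ge\sqrt{\rho(s-\mathcal E)/2}$ from $c$, which is far larger than $D+\sqrt{2\rho\mathcal E}$.

We use the following coordinates. Let $\omega\in S^{d-2}$ be the direction of the component of $\theta_1$ in $e^\perp$. For $i\ge2$, let $\xi_i\in e^\perp$ have length $\sqrt{2t_i}$ and the direction of the component of $\theta_i$ in $e^\perp$, and let $v_i=\kappa w_i$. Then $\sum v_i\le2s$ and $|\xi|^2+\sum v_i\le4\mathcal E$.

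**Lemma 4.5.** *With respect to $de\,d\omega\,db\,d\chi\,ds\,d\xi\,dv$, the mean measure of these faces has density at most*
$$C\,\Theta_n\,s^{m-k}\,e^{-\chi-\mathcal E/2}\,e^{-(k+2)b-e^{-b}/2}.\tag{4.6}$$
*If $\tilde p_k\le m$, their expected number is asymptotic to $A_k\gamma_n(\tilde p_k)$. If $p_k\le m$, the expected number with $\rho^-\le\rho_n$ is asymptotic to $B_k\gamma_n(p_k)$.*

*Proof.* Put $j=k+1$, and let $G$ be the Gram determinant of $(\theta_i-\theta_0)_{i\ge1}$. We need the following variant of the Blaschke–Petkantschin formula:
$$dx_0\cdots dx_j=\rho^{dj-1}G\,(1+|\mu|)^{d-j-1}|\mu|^{1-d}\,dc\,d\rho\,d\theta_1\cdots d\theta_j\,dw_2\cdots dw_j.$$
To prove it, note that $c$, $\rho$ and the barycentric coordinates $q_i$ of $c$ solve the system $|x_i-c|=\rho$, $\sum q_ix_i=c$. Its Jacobian in $(c,\rho,q_1,\dots,q_j)$ is $\pm\rho^jG$. With $\boldsymbol\delta$ the Dirac function on $\mathbb R^d$, the coarea formula gives
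$$dx_0\cdots dx_j=\rho^{dj-1}G\,\boldsymbol\delta\Big(\sum q_i\theta_i\Big)\,dq\,d\theta_0\cdots d\theta_j\,dc\,d\rho.$$
Substitute $q_0=y/(1+y)$ and $q_i=w_i/(1+y)$. Then $dq=(1+y)^{-j-1}dy\,dw$, and the Dirac function becomes $(1+y)^d\boldsymbol\delta(y\theta_0+\mu)$. Integrating over $y$ and $\theta_0$ sets $y=|\mu|$ and gives the factor $|\mu|^{1-d}$, as claimed.

Next we have
$$dc\sim e^{2\ell}de\,db,\quad d\theta_1=\kappa^{m-1}\rho^{-m}ds\,d\omega,\quad d\theta_i\sim\rho^{-m}d\xi_i\ \ (i\ge2),\quad dw=\kappa^{-k}dv.$$
The ball $B(c,\rho)$ is empty with probability $\exp\{-(1+o(1))e^{-b}\}$, and each face has $k!$ labellings. Put $\widehat G=\rho^kG/(4\kappa)$. By (2.2) and (4.4), the density is
$$(1+o(1))\frac{2^{d-k-1}\,\Theta_n}{k!\,(2\pi)^{m(k+2)}}\;\kappa^{m-k}\,\widehat G\,e^{-\chi-\mathcal E}\,e^{-(k+2)b-(1+o(1))e^{-b}}.\tag{4.7}$$
Hadamard's inequality gives
$$G\le|\theta_0-\theta_1|^2|\theta_1-\theta_2|^2\prod_{i\ge3}|\theta_i-\theta_2|^2,$$
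so $\widehat G\le C\mathcal E^{k-1}$. This proves (4.6).

For the asymptotics, (4.3), (4.5) and (4.6) show that the ranges where $s$ or $\rho-s$ is bounded are negligible, and they justify dominated convergence elsewhere. So fix $\xi$ and $v$, let $s$ and $\rho-s$ tend to infinity, and write $\bar w=1-w_1$. From $1-|\mu|^2=\sum_{i<l}w_iw_l|\theta_i-\theta_l|^2$ we get $\rho(1-|\mu|)=s\bar w+o(1)$. Also $-\rho\langle\mu,e\rangle=\rho-s+s\bar w+o(1)$. Dividing by $|\mu|$ gives $t_0=2\rho-s+\kappa\bar w+o(1)$. Hence
$$\mathcal E=\tfrac12|\xi|^2+\sum v_i+o(1).$$

By (4.4), $|\theta_0+\theta_1|=O((\rho s)^{-1/2})$. So $|\theta_0-\theta_1|\to2$, and $\theta_2$ is at distance $(1+o(1))\sqrt{\kappa/\rho}$ from the line through $\theta_0$ and $\theta_1$. The plane through these three points is asymptotically parallel to the span of $e$ and $\omega$. Thus $\widehat G\to V$, computed from the projections $\zeta$ of the $\xi_i$ onto $\{e,\omega\}^\perp$.

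We now integrate (4.7), using
$$\int e^{-(k+2)b-e^{-b}}db=(k+1)!,\qquad|S^{d-1}||S^{d-2}|=\frac{2(2\pi)^{2m}}{(d-2)!},\qquad\mathbb EV=\frac{k\,(d-2)!}{(d-1-k)!}.$$
The result is
$$\frac{2^{d-k}(k+1)}{(d-2)!}\,\mathbb EV\cdot\Theta_n\int_1^\rho\kappa^{m-k}ds\sim A_k\gamma_n(\tilde p_k).$$

The condition $\rho^-\le\rho_n$ restricts $\chi$ to $(0,2(\rho-\rho^-)]$, and $2(\rho-\rho^-)\sim D^2/\rho$. Here $D$ is the minimum over $i\ge2$ of $q_i\sim v_i/(2\kappa)$ times the altitude of $\sigma$ from $x_i$. For $k=1$ this altitude is asymptotic to $\sqrt{\rho\kappa}$, and we put $\eta_2=1$. For $k\ge2$ it is asymptotic to $\sqrt\rho\,\eta_i$, where $\eta_i$ is the corresponding altitude of the simplex $\zeta$. In both cases
$$\kappa^{k^*}D^2/\rho\to\tfrac14\min_i(v_i\eta_i)^2,\qquad\sum_i1/\eta_i=1/\iota.$$
In the limit the $v_i$ are independent standard exponentials, so the conditional mean of this limit is $\iota^2/2$. Since $p_k=k-1+k^*$, (4.3) gives $B_k\gamma_n(p_k)$. ∎

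#### Part 4: Two outliers

We show that a face with large $s$ usually accounts for all the homology at its top. Put $Q=s^{1/20}$, $\bar H(y)=H(c)+\langle y-c,e\rangle$ and $H_0=\bar H(x_0)$. Call $\sigma$ *good* if $s$ exceeds a large constant $s_0$, and

- (G0) $\chi\le Q$, $\mathcal E\le Q$ and $-\log Q\le b\le Q$;

and if, for every $u\in[s/2,\,3\ell-H_0]$,

- (G1) all points of $\mathcal P\setminus\{x_0,x_1\}$ in $B(x_0,H_0+u)$ have $\bar H\le3u^{1/20}$;
- (G2) every ball of diameter $H_0+u$ that has $x_0$ on its boundary and reaches the level $\bar H=-3u^{1/20}$ has a point of $\mathcal P\setminus\{x_1\}$ in its interior.

Call $\sigma$ *simple* if it is good and $B(c,\rho+s^{-2/5})$ contains no point of $\mathcal P\setminus\sigma$. These properties depend only on $\mathcal P\cap B(x_0,3\ell)$. By (G1), the top of a good face is a peak.

**Lemma 4.6.** *Given a critical face with $s>s_0$ satisfying (G0), the probability that it is not good is at most $Ce^{-Q/2}$. The probability that it is not simple is at most $Cs^{-7/20}$.*

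*Proof.* The remaining points form a Poisson process with intensity $\lambda$ outside $B(c,\rho)$. We treat together all $u\in[U,2U]$, where $U=2^is/2$.

The vertices $x_i$, $i\ge2$, have $\bar H\le2Q$, so they do not violate (G1). The slice of $B(x_0,H_0+2U)$ at level $y\ge0$ has squared radius at most $C\ell(y+U)$. So (G1) fails with probability at most $C\int_{3U^{1/20}}^\infty(y+U)^me^{-y}\,dy$.

A ball as in (G2) has its centre within horizontal distance $C\sqrt{\ell U}$ of $x_0$. Tile the slab $-2U^{1/20}-1\le\bar H\le-2U^{1/20}$ by boxes whose horizontal side is a small multiple of $\sqrt\ell$. The ball contains one of $O(U^m)$ such boxes. They all lie below $B(c,\rho)$, and each has mass at least $C^{-1}\exp(2U^{1/20})$. Summing over $U$ gives the first bound.

The shell between the radii $\rho$ and $\rho+s^{-2/5}$ has mass at most $Cs^{-2/5}e^{-b}\le Cs^{-7/20}$. ∎

**Lemma 4.7.** *Let $\sigma$ be good, and put $\varrho=|x_0-x_1|/2$. Then $\rho-\varrho\le CQ^2/s$, and the following hold.*

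*(A) Let $\sigma'\ni x_0$ be a critical face of $\mathcal P$, or of $\mathcal P\setminus\{x_1\}$, with radius $\rho'\in[\rho_n-1,\,3\ell/2]$. Then $x_1\in\sigma'$. Unless $\sigma'=\{x_0,x_1\}$, we have $|\rho'-\rho|\le CQ^3/s^2$. If $\sigma$ is simple, then $\sigma'\subset\sigma$.*

*(B) On $\Omega_n$, $K_{\rho'}(x_0)$ is contractible for $\rho_n-1\le\rho'<\varrho$. If $Y_k(x_0,\rho_n)>0$, then $\chi\le CQ^3s^{-k^*}$. If $\sigma$ is simple, then $Y_k(x_0,\rho')=\mathbf 1\{\rho^-\le\rho'<\rho\}$ for $\rho'\in[\rho_n,3\ell/2]$.*

*Proof.* Let $o$ be the midpoint of $x_0$ and $x_1$, let $z=c-o$, and let $\Pi$ be the orthogonal projection onto $(x_0-x_1)^\perp$. By (4.4),
$$|z|=\tfrac\rho2|\theta_0+\theta_1|\le\rho|\theta_1-\mu|\le CQ\sqrt{\ell/s}.$$
Since $\rho^2=\varrho^2+|z|^2$, the first claim follows. Next, $t_0=2\rho-s+O(Q)$, so
$$\langle x_0-x_1,e\rangle=t_0-s=2\varrho-2s+O(Q)\ge0.$$
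Hence $|\Pi e|\asymp\sqrt{s/\ell}$.

(A) Put $u=2\rho'-H_0$, so that $u\ge s-O(Q)\ge s/2$. Let $b'$ be the minimum of $\bar H$ on the ball of $\sigma'$. By (G2), $b'>-3u^{1/20}$. Lemma 4.2, applied to $\sigma'$ with the vector $e$, gives
$$\sum_{y\in\sigma'}(\bar H(y)-b')\ge2\rho'.$$
In this sum, $x_0$ contributes at most $2\rho'-u+3u^{1/20}$. The point $x_1$, if present, contributes at most $s+Q+3u^{1/20}$. By (G1), any other vertex contributes at most $6u^{1/20}$. For large $s_0$, this forces $x_1\in\sigma'$ and $u\le2s$.

Suppose $\sigma'$ has further vertices $y$, and write its centre as $c'=o+z'$. These vertices satisfy $(y-c')/\rho'=-e+O(\sqrt{Q/\ell})$. Apply $\Pi$ to the barycentric equation for $c'$. Since $\Pi(x_0-c')=\Pi(x_1-c')=-z'$, we find that $z'$ is a positive combination of the vectors $\Pi(y-c')$. So $z'$ makes an angle $O(\sqrt{Q/s})$ with $-\Pi e$. The same is true of $z$.

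No vertex of $\sigma'$ is interior to $B(c,\rho)$. Averaging $|y-c|^2\ge\rho^2$ over $\sigma'$ with barycentric weights gives $\rho'^2+|z-z'|^2\ge\rho^2$. By symmetry,
$$\big||z|^2-|z'|^2\big|=|\rho^2-\rho'^2|\le|z-z'|^2.$$
Thus $\langle z,z'\rangle\le|z|^2\wedge|z'|^2$, so $|z'|/|z|$ lies between the cosine of the angle between $z$ and $z'$ and its reciprocal. Therefore
$$|z-z'|\le C|z|\sqrt{Q/s}\le CQ^{3/2}\sqrt\ell/s,\tag{4.8}$$
and $|\rho-\rho'|\le CQ^3/s^2$.

Now consider any ball through $x_0$ and $x_1$ whose centre $o+z'$ satisfies the last bound in (4.8), and whose diameter is at most $(H_0+2s)\wedge3\ell$. Let $y\ne x_0,x_1$ be a point of $\mathcal P$ in it. By (G1), $\bar H(y)\le4Q$, so the component of $y-x_0$ in $e^\perp$ is $O(\sqrt{\ell s})$. Hence $|\Pi(y-o)|=|\Pi(y-x_0)|\le C\sqrt{\ell s}$. Comparing the powers of $y$ with respect to the two spheres,
$$|y-c|^2-\rho^2\le2\langle\Pi(y-o),z'-z\rangle\le C\ell\,s^{-17/40}.$$
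So $y\in B(c,\rho+s^{-2/5})$. If $\sigma$ is simple, then $y\in\sigma$. This completes (A).

(B) The point $x_1$ has positive height, so $\Omega_n$ and (4.2) also hold for $\mathcal P\setminus\{x_1\}$. By (A), that configuration has no critical face with top $x_0$ and radius at least $\rho_n-1$. Deleting $x_1$ does not change the link of $x_0$ for $\rho'<\varrho$, which proves the first assertion.

In particular $K_{\rho_n-1}(x_0)$ is contractible. So $Y_k(x_0,\rho_n)>0$ requires a critical $k$-face with top $x_0$ and radius in $(\rho_n-1,\rho_n]$. For $k=1$ it is the edge $\{x_0,x_1\}$, and for $k\ge2$ the bound in (A) applies. This proves the second assertion.

Let $\sigma$ be simple. By (A), $\sigma$ is the only critical face with top $x_0$ and radius above $\rho^-$. Hence $Y_k=0$ for $\rho'\ge\rho$, and $Y_k=1$ for $\rho^-\le\rho'<\rho$. It remains to treat $\rho'<\rho^-$. For $k=1$ we have $\rho^-=\varrho$, and we are done.

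For $k\ge2$, (4.5) shows that the smallest ball enclosing $\sigma^-$ is of the kind considered after (4.8). Its points of $\mathcal P$ thus belong to $\sigma$. It does not contain the vertex opposite $\sigma^-$, because its centre is displaced from $c$ perpendicularly to $\sigma^-$ and away from that vertex. So $\sigma^-$ is a maximal simplex of $K_{\rho^-}(x_0)$, and its indicator is a cocycle. This cocycle is non-zero on $\partial\sigma$ and zero on $K_{\rho'}(x_0)$. No $(k+1)$-cell is attached between $\rho'$ and $\rho^-$, so the $k$th homology of $K_{\rho'}(x_0)$ injects into that of $K_{\rho^-}(x_0)$. The latter is one-dimensional and is detected by the cocycle. Hence $Y_k(x_0,\rho')=0$. ∎

#### Part 5: Conclusion

We treat the two processes together, with $p=p_k$ for $N_n^{(k)}$ and $p=\tilde p_k$ for $\widetilde N_n^{(k)}$. First let $k\ge1$. On $\Omega_n$, every counted peak is the top of an admissible critical $(k+1)$-face with $\rho>\rho_n$, since its homology must eventually be killed.

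For $\widetilde N_n^{(k)}$, call all such faces *relevant*. For $N_n^{(k)}$, call such a face relevant unless it is good and $\chi>CQ^3s^{-k^*}$. By Lemma 4.7(B), every counted peak is the top of a relevant face. By (4.5), for $C$ large, all faces with $\rho^-\le\rho_n<\rho$ are relevant.

By (4.6) and Lemma 4.6, for $s>s_0$ the faces that are not good have density in $s$ at most $C\Theta_ns^Ce^{-Q/C}$. The relevant faces, and the relevant faces that are not simple, therefore have densities in $s$ at most
$$C\Theta_n\,s^{m-p-1+3/20}\qquad\text{and}\qquad C\Theta_n\,s^{m-p-1-1/5},\tag{4.9}$$
respectively. For $M\ge1$, the faces with $s\le M$ have expected number $O(M^C\Theta_n)$. Those that also have $b\le-M$ have expected number $O(e^{-M}\Theta_n)$.

*The case $p\le m$.* By (4.3) and (4.9), the relevant faces that are not simple have expected number $o(\gamma_n(p))$. By Lemma 4.7, our process agrees w.h.p. with the process of tops of simple faces. For $N_n^{(k)}$ these faces are required to have $\rho^-\le\rho_n$, and all marks equal one. Distinct simple faces have distinct tops, by Lemma 4.7(A). Lemma 4.5 and rotation invariance now give the limiting mean measure.

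Take $D_n=3\ell$ in Lemma 4.1. If two of these tops are within distance $9\ell$, then one top and the vertices of positive height of the other face form a set violating (b). By Lemma 4.3, the expected number of such pairs tends to zero. This proves the theorem for $p\le m$.

*The case $p>m$.* Now $p\ge m+1/2$ and $\Theta_n\asymp\gamma_n(p)$. By Lemma 4.2, $t_0\ge2\rho-s$, so $\tau(x_0)\le s-b+C$. For large $M$, a relevant face with $\tau(x_0)>3M$ thus has $s>M$ or $b\le-M$. By (4.9) and the bounds following it, the expected number of counted peaks with $\tau>3M$ on $\Omega_n$ is $O(\Theta_nM^{-1/4})$. For $\widetilde N_n^{(k)}$, ignoring radii above $\rho_n+M$ costs a further $O(\Theta_ne^{-2M})$, by (4.6).

These truncations are also valid for $k=0$. In that case both processes count the peaks that are isolated at radius $\rho_n$, and a point is isolated with probability $\exp\{-(1+o(1))e^\tau\}$.

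A point with $\tau\le3M$ has height at least $2\ell-C\sqrt\ell$ and is w.h.p. a peak. Two such points within distance $9\ell$ violate (b). By Lemmas 4.1 and 4.4, the truncated processes have Poisson limits, with respective intensities
$$\gamma\,\mathsf U\times\Big(\int_{-\infty}^{3M}e^\tau\,\mathbb P\{\tilde\beta_{k-1}(W_\tau)=i\}\,d\tau\Big)_{i\ge1}$$
and
$$\gamma\,\mathsf U\int_{-\infty}^{3M}e^\tau\,\mathbb P\{\tilde\beta_{k-1}(W_{\tau'})>0\text{ for some }\tau'\in[\tau,\tau+2M]\}\,d\tau.$$
The untruncated counts have bounded expectation on $\Omega_n$. Choosing $\rho_n$ so that $\gamma=1$, Fatou's lemma shows that these total masses are bounded in $M$. As $M\to\infty$, the intensities increase to $\gamma\,\mathsf U\times\nu_k$ and $\gamma\,\mathsf U\,\mathbb Ee^{S_k}$, which are therefore finite, and the truncation errors vanish. ∎

### 4.4. Proofs of Theorems 3.1 and 3.3

*Proof of Theorem 3.1 for $\gamma=\infty$.* Here $\rho_n\le\ell$ eventually. Passing to a subsequence, $\gamma_n(\infty)$ is either bounded or divergent.

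If it is bounded, then $p_k\le m$ and $\rho_n=\ell-O(\log\ell)$. Select the tops of the simple faces with $\rho^-\le\rho_n$. Their expected number is asymptotic to $B_k\gamma_n(p_k)\to\infty$, and on $\Omega_n$ each adds one to $\tilde\beta_k$.

If it diverges and $k\ge1$, select the points $x$ with $\tau(x)\in[0,1]$ that have exactly $k+1$ neighbours, all with $\tau>1$, spanning a simplex whose boundary is $\mathrm{Lk}_{\rho_n}(x)$. By Part 2, their expected number is of order $\gamma_n(\infty)$. Each gives the boundary of a $(k+1)$-simplex. This cycle contains a maximal $k$-simplex through $x$ that lies in none of the other cycles, so the cycles are independent in homology. For $k=0$, select the isolated points with $\tau\in[0,1]$.

In either case, restrict to a cone in which the expected number of selected points is a given constant $M$. Lemma 4.1 applies. In the second case we take $D_n=2\rho_n$, and use that a ball of radius $6\rho_n$ contains on average $O(\rho_n^de^{-2\rho_n})$ points with $\tau\in[0,1]$. So $\tilde\beta_k+1$ asymptotically dominates $\mathrm{Poi}(M)$, for every $M$. ∎

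*Proof of Theorem 3.3.* The necessity of $\gamma_n(1)\to0$ follows from Theorem 3.1 with $k=1$. If $d=2$, then $\gamma_n(1)=\gamma_n(\infty)$. A finite union of discs with $\tilde\beta_0=\tilde\beta_1=0$ is contractible, so Theorem 3.1 also gives sufficiency.

Let $d\ge3$ and $\gamma_n(1)\to\gamma<\infty$, so that $\Theta_n\to0$. By Theorem 3.2 we may assume $|\rho_n-\ell|\le\sqrt\ell/2$. Suppose that $K_{\rho_n}(x)$ is not contractible for some peak $x$, and consider the last critical face with top $x$. If it is an edge, then $x$ is counted by $\widetilde N_n^{(0)}$, which is zero w.h.p.

Otherwise it is a $(k+1)$-face with $k\ge1$. It is good w.h.p., since the faces that are not good have expected number $O(\Theta_n)$. Lemma 4.7(B) then gives $\varrho\le\rho_n$, so $\chi\le CQ^2/s$. For $k\ge2$, by (4.6), such faces have expected number at most
$$C\Theta_n\int_1^{2\ell}s^{m-3+1/10}\,ds=o(\gamma_n(1)).$$
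For $k=1$ the face is relevant, and hence simple w.h.p. Then $K_{\rho_n}(x)$ is obtained from a contractible complex by attaching one $1$-cell, so it is homotopy equivalent to a circle. Theorem 2.2(i) gives the wedge of circles, and Theorem 3.1 gives their number, since $B_1=2^{d-1}/(d-2)!$. ∎
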